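\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmdr}{Theorem \ref{t:derham}}
\newtheorem*{thmverdier}{Theorem \ref{t:verdier}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\dt}{\bullet}
\newcommand{\del}{\partial}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\indlim}[1]{\underset{#1}{\text{``}\varinjlim\text{''}}}
\DeclareMathOperator{\Tot}{Tot}
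\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Elementary $h$-covers and the de Rham complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lee's theorem that the Du Bois complex of a
complex variety is the derived direct image of the de Rham complex from
the $h$-topology. We show that the $h$-topology on smooth schemes is
generated by three kinds of covers, all with smooth source. This reduces
the theorem to two computations on affine space. We also prove Lee's
generalized Verdier theorem directly on cochains.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Fix a separated scheme $X$ of finite type over $\C$ and a proper
hypercover $e:Z_\dt\to X$ by smooth schemes. The algebraic de Rham complex
of Du Bois \cite{DB} is
\[ \underline{\Omega}^\dt_X := Re_*\Omega^\dt_{Z_\dt/\C}, \]
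filtered by the degree of forms (the filtration b\^ete). Lee \cite{Lee}
described it without choosing a hypercover. Write $\Sm_h/X$ for the site of
smooth $\C$-schemes mapping to $X$, with Voevodsky's $h$-topology, and
$\gamma_*$ for the direct image to the small Zariski site of $X$. Lee's
main result is the following.

\begin{thmdr}
Each $\Omega^q$ is a sheaf on $\Sm_h/X$, and
$R\gamma_*\Omega^\dt\simeq\underline{\Omega}^\dt_X$ in the filtered derived
category.
\end{thmdr}

His principal tool is a version of Verdier's hypercovering theorem that
holds on any site, with or without fiber products.

\begin{thmverdier}
Let $X_\dt$ be a simplicial presheaf and $\cF^\dt$ a bounded below complex
of abelian sheaves. As $K_\dt$ runs over the homotopy category of local
acyclic fibrations to $X_\dt$, the complexes $\Tot\Hom(\Z K_\dt,\cF^\dt)$
form an ind-object which is filtered quasi-isomorphic to
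$R\Hom(\Z X_\dt,\cF^\dt)$.
\end{thmverdier}

We prove both theorems. Lee deduces the first from the second, together
with Du Bois' theorem that $\underline{\Omega}^\dt_X$ is independent of
$Z_\dt$, a trace argument for the sheaf property, and an inductive
construction relating $h$-hypercovers to proper and Zariski hypercovers.

The closest earlier proof, and the simplest we know, is that of Huber and
J\"order \cite{HJ}. It passes through the $eh$-topology and has three
stages. Geisser's theorem \cite[Theorem 4.7]{Gei} identifies the Zariski
and $eh$-cohomology of forms on a smooth scheme. Galois descent on normal
varieties shows that $eh$-differentials form an $h$-sheaf
\cite[Theorem 3.6]{HJ}. Finally $eh$-cohomology is compared with
$h$-cohomology \cite[\S6]{HJ}. The last two stages deal with finite covers,
whose sources may be singular. The general descent criteria of
\cite[\S3.3]{CD} also involve singular schemes.

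Our observation is that Abhyankar's lemma makes these two stages
unnecessary. Every $h$-cover of a smooth scheme is refined by a tower of
open covers, blowups with smooth center, and Galois covers that are \'etale
or extract roots of coordinates (Proposition \ref{p:refine}). Every scheme
in the tower is smooth. One induction then compares the Zariski and
$h$-topologies directly, in all degrees, and the sheaf property is the case
of degree zero. We use no intermediate topology, traces or Hodge theory,
and we never compute forms on a singular scheme. Du Bois' independence
theorem comes out as a corollary. Apart from standard sheaf theory and
coherent cohomology, the inputs are Hironaka's theorems and Voevodsky's
normal form for $h$-covers, both also used in \cite{HJ}, and Abhyankar's
lemma. None of these concerns differential forms or cohomology.

Several ideas are borrowed. Making a branch locus normal crossing and then
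extracting roots is Jung's method; blowups and power substitutions are used
similarly in subanalytic geometry \cite{Par}. Studying a minimal nonzero
class in the cone of a comparison map follows \cite[Theorem 4.3]{Gei} and
\cite{SV}. Lemma \ref{l:blowup} is a case of the blowup formula of Gros
\cite[IV.1.2.1]{Gros}, and we include a proof. Verdier's theorem
\cite[V.7]{SGA4} has homotopical proofs, allowing nonabelian coefficients,
due to Brown \cite{Br}, Dugger, Hollander and Isaksen \cite{DHI}, and
Jardine \cite{Jar2}. Lemmas \ref{l:cofiltered} and \ref{l:primitive} are the
path space constructions of that theory written out explicitly. In this
form they need no model structure, calculus of fractions or Dold--Kan
correspondence, and they replace the spectral sequence and d\'evissage of
\cite{Lee}.

Section two proves the Verdier theorem; of its results only Lemma
\ref{l:qis} is needed afterwards. Section three treats $h$-covers, and
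section four differential forms.

\section{THE VERDIER THEOREM}

\subsection{Local acyclic fibrations}

We work on an arbitrary small site, and pass to a larger universe when
forming colimits. A statement holds \emph{locally} on an object $U$ if it
holds after restriction along every $V\to U$ in some covering sieve. In
this section we omit the dots from simplicial objects and complexes. For a
simplicial presheaf $K$, let $\Z K$ be the chain complex whose term in
cohomological degree $-n$ is the free abelian sheaf on $K_n$.

\begin{defn}
A map $f:L\to K$ of simplicial presheaves is a \emph{local acyclic
fibration} if, for all $U$ and $n\ge0$, every lifting problem for
$L(U)\to K(U)$ against $\del\Delta^n\subset\Delta^n$ has a solution locally
on $U$.

For a simplicial presheaf $X$, the category $hD(X)$ has as objects the local
acyclic fibrations $K\to X$. Its morphisms are the maps over $X$, modulo the
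equivalence relation generated by simplicial homotopy over $X$. (Nothing
below changes if all simplicial homotopies are allowed.)
\end{defn}

Local acyclic fibrations are clearly stable under composition and base
change. By attaching one simplex at a time, we see that they lift locally
against every inclusion of finite simplicial sets. The next two lemmas are
well known; cf.\ \cite{Jar1} and \cite[V.7.3.2]{SGA4}.

\begin{lem}\label{l:qis}
A local acyclic fibration $f:L\to K$ induces a quasi-isomorphism
$\Z L\to\Z K$.
\end{lem}

\begin{proof}
For a map $g$ of simplicial sets, let $H_*(g)$ be the homology of the cone
of the induced map on chains. Sheafification is exact, so it is enough to
show that each $\xi\in H_*(f(U))$ vanishes locally. The class $\xi$ comes
from $H_*(g)$ for a restriction $g:P\to Q$ of $f(U)$ to finite simplicial
subsets. Factor $g$ through its mapping cylinder as
$P\subset M\xrightarrow{r}Q$. Locally on $U$, the map $M\to Q\to K(V)$ lifts
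to a map $M\to L(V)$ extending the given one on $P$. Then
$H_*(g)\to H_*(f(V))$ factors through $H_*(r)=0$.
\end{proof}

\begin{lem}\label{l:cofiltered}
The category $hD(X)$ is cofiltered.
\end{lem}

\begin{proof}
It contains $X$, and any two objects $K,L$ receive maps from the object
$K\times_XL$. Let $u_0,u_1:L\to K$ be maps over $X$. Define $M_n(U)$ to be
the set of pairs $(y,H)$, where $y:\Delta^n\to L(U)$ is a simplex and
$H:\Delta^n\times\Delta^1\to K(U)$ is a homotopy over $X(U)$ from $u_0y$ to
$u_1y$. A lifting problem for $M\to L$ against
$\del\Delta^n\subset\Delta^n$ amounts to a lifting problem for $K\to X$
against
\[ (\del\Delta^n\times\Delta^1)\cup(\Delta^n\times\del\Delta^1)
   \subset\Delta^n\times\Delta^1. \]
So $M\to L$ is a local acyclic fibration. The $H$ assemble to a homotopy
between the two composites $M\to K$.
\end{proof}

\subsection{Primitives of a cocycle}

For a bounded below complex $A$ of abelian sheaves put
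\[ C(K,A):=\Tot\Hom(\Z K,A). \]
A cochain of degree $p$ is thus a family of maps of presheaves of sets
$K_n\to A^{p-n}$, $n\ge0$. We use the same notation for the cochains of a
simplicial set with values in a complex of abelian groups. A simplex
$x:\Delta^n\to K(U)$ gives a chain map $x^*:C(K,A)\to C(\Delta^n,A(U))$, and
a cochain is determined by all these pullbacks.

\begin{lem}\label{l:primitive}
Suppose $A$ is exact, and let $c\in C^p(K,A)$ be a cocycle. Then $c$ becomes
a coboundary on some local acyclic fibration $L\to K$.
\end{lem}

\begin{proof}
Take the simplicial presheaf of primitives of $c$:
\[ L_n(U)=\{(x,b)\;:\;x\in K_n(U),\ b\in C^{p-1}(\Delta^n,A(U)),\
   db=x^*c\}. \]
The cochain $\beta$ on $L$ defined by $\beta(x,b)=b(\id_{[n]})$ satisfies
$(x,b)^*\beta=b$. Hence $d\beta$ is the pullback of $c$.

A lifting problem for $L\to K$ consists of a simplex $x\in K_n(U)$ and a
primitive of $x^*c$ on $\del\Delta^n$, which must be extended to a primitive
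on $\Delta^n$. Extend it by zero to a cochain $b$ on $\Delta^n$. Then
$x^*c-db$ is a cocycle in the relative complex
$C(\Delta^n,\del\Delta^n;A(U))$. The chain complex of the pair
$(\Delta^n,\del\Delta^n)$ is homotopy equivalent to $\Z[n]$, so the relative
complex is homotopy equivalent to $A(U)[-n]$, naturally in $U$. Since $A$ is
exact, locally $x^*c-db=db'$ with $b'$ vanishing on $\del\Delta^n$. Then
$b+b'$ solves the problem.
\end{proof}

\subsection{Computing $\Ext$}\label{s:ext}

Let $\cF$ be a bounded below complex of abelian sheaves, with the filtration
b\^ete $\sigma^r\cF=\cF^{\ge r}$. Choose a Cartan--Eilenberg resolution
$\cF^q\to I^{q,\dt}$, and put $I=\Tot I^{\dt,\dt}$ and
$\sigma^rI=\Tot I^{\ge r,\dt}$. Each $\sigma^r\cF\to\sigma^rI$ is a
quasi-isomorphism to a bounded below complex of injectives. We call $I$ a
\emph{filtered injective resolution}. The filtered complex
$R\Hom(\Z X,\cF)$ is $C(X,I)$, filtered by the $C(X,\sigma^rI)$.

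Simplicial homotopies induce filtered chain homotopies, so the $C(K,\cF)$
for $K\in hD(X)$ form an ind-object of the filtered derived category. As in
\cite{Lee}, the cohomology of an ind-object is the colimit of the
cohomologies of its terms. A map is a filtered quasi-isomorphism if it is
bijective on the cohomology of every step of the filtration, and hence of
every graded piece.

\begin{thm}\label{t:verdier}
For every simplicial presheaf $X$ and every bounded below complex $\cF$ of
abelian sheaves, there is a filtered quasi-isomorphism of ind-objects
\[ \indlim{K\in hD(X)}\Tot\Hom(\Z K,\cF)\longrightarrow R\Hom(\Z X,\cF). \]
In particular, for all $p$,
\[ \varinjlim_{K\in hD(X)}H^p(\Tot\Hom(\Z K,\cF))\simeq\Ext^p(\Z X,\cF). \]
\end{thm}

\begin{proof}
There are maps, natural in $K$ and compatible as $r$ varies,
\[ C(K,\sigma^r\cF)\longrightarrow C(K,\sigma^rI)
   \longleftarrow C(X,\sigma^rI). \]
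The right one is a quasi-isomorphism by Lemma \ref{l:qis}. The cone of the
left one is $C(K,A)$, where $A$ is the cone of $\sigma^r\cF\to\sigma^rI$. As
$A$ is exact, Lemma \ref{l:primitive} gives $\varinjlim_KH^*C(K,A)=0$. The
colimit is exact by Lemma \ref{l:cofiltered}, so in the colimit the left
map is bijective on cohomology. Taking $r\ll0$ gives the last assertion.
\end{proof}

\section{THE $h$-TOPOLOGY}

\subsection{Definitions and quoted results}

From now on schemes are separated and of finite type over $\C$, and
\emph{smooth} means smooth over $\C$. Fix a scheme $X$, which may be
reducible or nonreduced. Let $\Sch/X$ be the category of schemes over $X$
and $\Sm/X$ the full subcategory of smooth ones.

A finite family $\{U_j\to V\}$ is an \emph{$h$-cover} if $\coprod U_j\to V$
is a topological quotient map after every base change. Finite open covers
and finite jointly surjective families of proper maps are examples. We give
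$\Sm/X$ the induced topology. By resolution of singularities \cite{Hir},
every scheme has a smooth $h$-cover. Restriction therefore identifies
sheaves on $\Sch_h/X$ with sheaves on $\Sm_h/X$ \cite[III.4.1]{SGA4}. Under
this identification, $\gamma_*$ is restriction to the open subsets of $X$.

Given an \'etale map $t=(t_1,\dots,t_d):V\to\A^d$ and $n\ge1$, the
\emph{Kummer cover} $W\to V$ is the pullback along $t$ of
\[ \A^d\to\A^d,\qquad(s_1,\dots,s_d)\mapsto(s_1^n,\dots,s_d^n). \]
The scheme $W$ is \'etale over $\A^d$, hence smooth, and $\mu_n^d$ acts on it
over $V$.

We quote three results, in which $V$ is smooth and connected.

\begin{itemize}
\item \emph{Normal form} \cite[Theorem 3.1.9]{Voe}. Every $h$-cover of $V$
has a refinement $\{U_j\to T\to B\to V\}$, where $\{U_j\}$ is an open cover
of $T$, the map $T\to B$ is finite and surjective, and $B$ is the blowup of
a nonzero ideal of $\cO_V$.

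\item \emph{Principalization} \cite{Hir}, \cite[Theorem 1.0.1]{Wlo}. For
every nonzero ideal of $\cO_V$ there is a sequence $V'\to V$ of blowups with
smooth centers after which it becomes the ideal of a divisor with simple
normal crossing support.

\item \emph{Abhyankar's lemma} \cite[XIII.5.2]{SGA1}. Let $t:V\to\A^d$ be
\'etale, and let $T^\circ$ be finite \'etale over
$\{t_1\cdots t_d\ne0\}\subset V$. If $n$ is sufficiently divisible, the
pullback of $T^\circ$ to the Kummer cover $W$ extends to a finite \'etale
$W$-scheme. (The extension is the normalization of $W$ in the pullback, so
the assertion is local; tameness is automatic over $\C$.)
\end{itemize}

\subsection{Elementary covers}

\begin{defn}
An \emph{elementary cover} of a smooth scheme $V$ is one of the following:
\begin{enumerate}
\item a finite Zariski open cover;
\item a map $W\to V$ with an action of a finite group $G$, which is either a
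$G$-torsor or a Kummer cover with $G=\mu_n^d$;
\item the blowup $W\to V$ of a smooth connected closed subscheme $Z$ of
codimension at least $2$. We write $E$ for its exceptional divisor.
\end{enumerate}
A \emph{tower} over $V$ is a family obtained from $\{\id_V\}$ by replacing,
finitely many times, a member by an elementary cover of it.
\end{defn}

\begin{prop}\label{p:refine}
Every $h$-cover of a smooth scheme $V$ is refined by a tower.
\end{prop}

\begin{proof}
We may assume that $V$ is connected and that the cover is in normal form
$\{U_j\to T\to B\to V\}$, with $B$ the blowup of $\fa\ne0$. It suffices to
find a tower whose members map to $T$ over $V$, since the preimages of the
$U_j$ then give one more step of type (1). So we may replace $T$ by a
reduced irreducible component dominating $B$. In characteristic zero,
$T\to V$ is then finite \'etale, of some degree $m\ge1$, away from the zeros
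of some ideal $\fb\ne0$.

Let $V'\to V$ principalize $\fa\fb$, with resulting divisor $D$. This is a
composite of covers of type (3): blow up the components of each center one
at a time, and omit those that are divisors. The ideal $\fa\cO_{V'}$ is a
factor of an invertible ideal, hence invertible, so $V'$ maps to $B$. The
scheme $T'=T\times_BV'$ is finite over $V'$, and \'etale of degree $m$ over
$V'-D$.

Cover $V'$ by finitely many open sets with \'etale coordinates $t$ in which
$D$ is contained in $\{t_1\cdots t_d=0\}$. For each of them, Abhyankar's
lemma gives a Kummer cover $W$, a finite \'etale map $W'\to W$ of degree
$m$, and a $V'$-morphism from a dense open subset of $W'$ to $T'$. This
morphism extends to $W'$, because $W'$ is normal and $T'\to V'$ is finite.
Finally, the $S_m$-torsor over $W$ of orderings of the fibers of $W'\to W$
maps to $W'$, and so to $T$.
\end{proof}

For a presheaf $F$ of abelian groups or complexes and a closed subscheme
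$Z\subset V$, put
\[ F(V,Z):=\ker(F(V)\to F(Z)). \]

\begin{lem}[cf.\ {\cite[Proposition 3.3]{HJ}}]\label{l:hsheaf}
Let $F$ be an abelian sheaf on $\Sch_h/X$. Then $F(V)=F(W)^G$ for a cover of
type \textup{(2)}, and $F(V,Z)=F(W,E)$ for a cover of type \textup{(3)}.
\end{lem}

\begin{proof}
In both cases $F(V)$ is the equalizer of
$F(W)\rightrightarrows F(W\times_VW)$, and equality of two sections can be
tested on an $h$-cover of $W\times_VW$. For type (2), use the cover by the
graphs of the elements of $G$. For type (3), use the cover by the diagonal
and $E\times_ZE$. It shows that a section on $W$ vanishing on $E$ descends
to $V$. The descended section vanishes on $Z$ because $E\to Z$ is an
$h$-cover.
\end{proof}

\section{THE DE RHAM COMPLEX}

\subsection{Forms on elementary covers}

Cohomology in this subsection is Zariski cohomology.

\begin{lem}\label{l:galois}
For a cover $\pi:W\to V$ of type \textup{(2)}, pullback gives
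$H^*(V,\Omega^q_V)=H^*(W,\Omega^q_W)^G$.
\end{lem}

\begin{proof}
Since $\pi$ is affine and $G$-invariants are exact over $\C$, it is enough to
show that $\Omega^q_V=(\pi_*\Omega^q_W)^G$. For a torsor this follows from
$\Omega^q_W=\pi^*\Omega^q_V$ and $(\pi_*\cO_W)^G=\cO_V$. For a Kummer cover,
\'etale base change reduces us to $V=\A^d$. The $q$-forms on $W$ then have a
$\C$-basis of eigenvectors
\[ s^a\bigwedge_{j\in S}\frac{ds_j}{s_j},\qquad |S|=q,\quad
   a\in\Z_{\ge0}^d,\quad a_j\ge1\text{ for }j\in S. \]
Such a form is invariant exactly when $n$ divides every $a_j$. It then
equals $n^{-q}\,t^{a/n}\bigwedge_{j\in S}dt_j/t_j$, and these are a basis of
the $q$-forms on $V$.
\end{proof}

For a smooth closed subscheme $Z\subset V$, let $\Omega^q_{V,Z}$ be the
kernel of the surjection of sheaves $\Omega^q_V\to\Omega^q_Z$.

\begin{lem}\label{l:blowup}
For a cover $\pi:W\to V$ of type \textup{(3)}, pullback gives
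$\Omega^q_{V,Z}\simeq R\pi_*\Omega^q_{W,E}$.
\end{lem}

\begin{proof}
Locally the pair $(V,Z)$ is the pullback of
$(\A^c\times\A^m,\,0\times\A^m)$ under an \'etale map, so by flat base
change we may assume it is this pair. Decompose forms by their degree along
$\A^m$ and use flat base change again. This reduces us to $V=\A^c$ and
$Z=0$, with $c\ge2$ and $0\le q\le c$.

Consider the chart $x_1=t$, $x_j=tu_j$ $(j>1)$ of $W$, where $E=\{t=0\}$.
There $\Omega^q_{W,E}$ has the basis
\[ dt\wedge du_S\quad(|S|=q-1),\qquad t\,du_S\quad(|S|=q). \]
The sheaf $\pi^*\Omega^1_V$ has the basis $dt,\ t\,du_j$. So multiplying the
displayed forms by $t^{q-1}$ gives a basis of $\pi^*\Omega^q_V$. The other
charts are alike, and therefore, as sheaves of rational forms,
\[ \Omega^q_{W,E}=\pi^*\Omega^q_V\otimes\cO_W((q-1)E). \]
Now $\Omega^q_V$ is free, and $W$ is the total space of $\cO(-1)$ on
$\PP^{c-1}$ with zero section $E$, so that
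\[ H^i(W,\cO_W((q-1)E))=\bigoplus_{k\ge1-q}H^i(\PP^{c-1},\cO(k)). \]
This vanishes for $i>0$, since $1-q>-c$. For $i=0$ it is $\C[x_1,\dots,x_c]$
if $q\ge1$, and the ideal of the origin if $q=0$. Hence $\Omega^q_{W,E}$ has
no higher cohomology, and has the same global sections as $\Omega^q_{V,Z}$.
As $V$ is affine, this proves the lemma.
\end{proof}

\subsection{Zariski cohomology and $h$-cohomology}

Let $\Omega^q$ be the Zariski sheaf $V\mapsto\Gamma(V,\Omega^q_{V/\C})$ on
$\Sch/X$, and let $\Omega^q_h$ be its $h$-sheafification.

We take resolutions in sheaves of $\C$-vector spaces on $\Sch/X$. A functor
with an exact left adjoint preserves injectives. Hence injective sheaves of
vector spaces are injective as abelian sheaves, and injective $h$-sheaves
are injective as Zariski sheaves. An injective sheaf takes every
monomorphism of schemes to a surjection. In particular it restricts to a
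flasque sheaf on the Zariski space of each scheme.

\begin{thm}\label{t:compare}
For every $V\in\Sm/X$ and all $i,q\ge0$, the natural map
\[ H^i_{\Zar}(V,\Omega^q_V)\longrightarrow H^i_h(V,\Omega^q_h) \]
is an isomorphism.
\end{thm}

\begin{proof}
Choose injective resolutions $\Omega^q\to J$ in Zariski sheaves and
$\Omega^q_h\to I$ in $h$-sheaves. Extend $\Omega^q\to\Omega^q_h$ to a map
$J\to I$, and let $N$ be its cone. This is a bounded below complex of
injective Zariski sheaves, and we must show that $H^iN(V)=0$ for all smooth
$V$. That is clear for $i<-1$. Assume it holds in all degrees less than $i$,
for all smooth schemes over $X$.

The $h$-sheafification of $N$ is exact. So every class in $H^iN(V)$ vanishes
on an $h$-cover, and hence on a tower by Proposition \ref{p:refine}. It is
therefore enough to show that a class $\alpha\in H^iN(V)$ which vanishes on
an elementary cover is zero.

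\emph{Type} (1). The complex $N|_V$ consists of flasque sheaves, and by
induction its cohomology sheaves vanish below degree $i$. Thus
$H^iN(U)=\Gamma(U,\cH^i(N|_V))$ for every open $U\subset V$. So $\alpha$ is a
locally zero section of a sheaf, and $\alpha=0$.

\emph{Type} (2). The map $J(V)\to J(W)^G$ is a quasi-isomorphism by Lemma
\ref{l:galois}, and $I(V)=I(W)^G$ by Lemma \ref{l:hsheaf}. Hence
$H^iN(V)=(H^iN(W))^G$, and $\alpha=0$.

\emph{Type} (3). The restrictions from $V$ to $Z$ and from $W$ to $E$ are
surjective on $I$, $J$ and $N$. Consequently $U\mapsto J(U,U\cap Z)$ is a
resolution of $\Omega^q_{V,Z}$. Its terms are acyclic, being kernels of maps
of flasque sheaves that are surjective on sections. The same applies to
$(W,E)$, so $J(V,Z)\to J(W,E)$ is a quasi-isomorphism by Lemma
\ref{l:blowup}. Also $I(V,Z)=I(W,E)$ by Lemma \ref{l:hsheaf}. We obtain
\begin{equation}\label{e:inj}
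H^iN(V,Z)\xrightarrow{\ \sim\ }H^iN(W,E)\hookrightarrow H^iN(W),
\end{equation}
where the second map is injective because $E$ is smooth and so
$H^{i-1}N(E)=0$. Now $\alpha|_Z$ vanishes on $E$, and the projective bundle
$E\to Z$ has sections Zariski locally. By type (1), $\alpha|_Z=0$. Hence
$\alpha$ lifts to $H^iN(V,Z)$, and the lift is zero by \eqref{e:inj}.
\end{proof}

\subsection{Main theorem}

A \emph{smooth $h$-hypercover} $e:Z_\dt\to X$ is a simplicial object of
$\Sm/X$ such that $Z_n\to(\cosk_{n-1}Z_\dt)_n$ is an $h$-cover for all
$n\ge0$. Coskeleta are formed in $\Sch/X$, and the target for $n=0$ is $X$.
The hypercovers used by Du Bois are examples, since for them these maps are
proper and surjective. The scheme $(\cosk_{n-1}Z_\dt)_n$ represents maps
from $\del\Delta^n$ to $Z_\dt$. So $e$ is a local acyclic fibration of
simplicial presheaves on $\Sch_h/X$.

\begin{thm}\label{t:derham}
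Each $\Omega^q$ is a sheaf on $\Sm_h/X$. For every smooth $h$-hypercover
$e:Z_\dt\to X$ there is an isomorphism
\[ R\gamma_*\Omega^\dt\xrightarrow{\ \sim\ }Re_*\Omega^\dt_{Z_\dt/\C} \]
in the filtered derived category, natural in $Z_\dt$, where both de Rham
complexes carry the filtration b\^ete. In particular
$R\gamma_*\Omega^\dt\simeq\underline{\Omega}^\dt_X$.
\end{thm}

\begin{proof}
By Theorem \ref{t:compare} with $i=0$, the presheaf $\Omega^q$ on $\Sm/X$ is
the restriction of the sheaf $\Omega^q_h$. This is the first assertion.

Let $I=\Tot I^{\dt,\dt}$ be a filtered injective resolution of
$\Omega^\dt_h$, as in \S\ref{s:ext}. Then $R\gamma_*\Omega^\dt$ is the
filtered complex $U\mapsto I(U)$ on $X$.

Apply Theorem \ref{t:compare} to the affine open subsets of $Z_n$. It shows
that $I^{q,\dt}|_{Z_n}$ is a flasque resolution of $\Omega^q_{Z_n}$. These
resolutions are compatible with the de Rham differential and with the
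simplicial maps. Resolutions that are flasque on each $Z_n$ compute $Re_*$
\cite[\S5.2]{Del}, so $Re_*\Omega^\dt_{Z_\dt/\C}$ is the filtered complex
\[ U\longmapsto\Tot I(Z_\dt\times_XU)=C(Z_\dt\times_XU,\,I). \]
The map $Z_\dt\times_XU\to U$ is a local acyclic fibration, and $\sigma^rI$
is a bounded below complex of injectives. By Lemma \ref{l:qis}, the
augmentation
\[ \sigma^rI(U)\longrightarrow C(Z_\dt\times_XU,\,\sigma^rI) \]
is a quasi-isomorphism for every $r$ and every open $U\subset X$.
\end{proof}

\begin{cor}
The filtered complex $\underline{\Omega}^\dt_X$ is independent of the
hypercover. Algebraic de Rham cohomology
$H^i_{dR}(X)=\HH^i_{\Zar}(X,\underline{\Omega}^\dt_X)$ is isomorphic to
$\HH^i(\Sm_h/X,\Omega^\dt)$, compatibly with the filtrations induced by the
filtration b\^ete.
\end{cor}

\begin{proof}
The complex $R\gamma_*\Omega^\dt$ does not involve $Z_\dt$. For the second
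assertion, take hypercohomology in Theorem \ref{t:derham}.
\end{proof}

\subsection{Questions}

\begin{enumerate}
\item Is there an equally short algebraic proof of Theorem \ref{t:compare}
that uses only the existence of smooth $h$-covers, and not
principalization?
\item Does Proposition \ref{p:refine} have an analogue for the logarithmic
$h$-topology of Opdan, Park and {\O}stv{\ae}r \cite{OPO}? Their comparison
theorem for logarithmic forms is conditional, and such an analogue might
give another approach to it.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{SGA4}
M.~Artin, A.~Grothendieck, and J.-L. Verdier.
\newblock {\em Th\'eorie des topos et cohomologie \'etale des sch\'emas
  (SGA 4)}, Tomes 1 and 2.
\newblock Lecture Notes in Math. 269, 270. Springer, 1972.

\bibitem{Br}
K.~S. Brown.
\newblock Abstract homotopy theory and generalized sheaf cohomology.
\newblock {\em Trans. Amer. Math. Soc.}, 186:419--458, 1973.

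\bibitem{CD}
D.-C. Cisinski and F.~D\'eglise.
\newblock {\em Triangulated categories of mixed motives}.
\newblock Springer, 2019. arXiv:0912.2110.

\bibitem{Del}
P.~Deligne.
\newblock Th\'eorie de Hodge. III.
\newblock {\em Publ. Math. IH\'ES}, 44:5--77, 1974.

\bibitem{DB}
P.~Du~Bois.
\newblock Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere.
\newblock {\em Bull. Soc. Math. France}, 109:41--81, 1981.

\bibitem{DHI}
D.~Dugger, S.~Hollander, and D.~C. Isaksen.
\newblock Hypercovers and simplicial presheaves.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 136:9--51, 2004.

\bibitem{Gei}
T.~Geisser.
\newblock Arithmetic cohomology over finite fields and special values of
  $\zeta$-functions.
\newblock {\em Duke Math. J.}, 133:27--57, 2006. arXiv:math/0405164.

\bibitem{Gros}
M.~Gros.
\newblock Classes de Chern et classes de cycles en cohomologie de
  Hodge--Witt logarithmique.
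\newblock {\em M\'em. Soc. Math. France (N.S.)}, 21, 1985.

\bibitem{SGA1}
A.~Grothendieck.
\newblock {\em Rev\^etements \'etales et groupe fondamental (SGA 1)}.
\newblock Lecture Notes in Math. 224. Springer, 1971.

\bibitem{Hir}
H.~Hironaka.
\newblock Resolution of singularities of an algebraic variety over a field of
  characteristic zero. I, II.
\newblock {\em Ann. of Math. (2)}, 79:109--326, 1964.

\bibitem{HJ}
A.~Huber and C.~J\"order.
\newblock Differential forms in the $h$-topology.
\newblock {\em Algebr. Geom.}, 1:449--478, 2014. arXiv:1305.7361.

\bibitem{Jar1}
J.~F. Jardine.
\newblock Simplicial presheaves.
\newblock {\em J. Pure Appl. Algebra}, 47:35--87, 1987.

\bibitem{Jar2}
J.~F. Jardine.
\newblock The Verdier hypercovering theorem.
\newblock {\em Canad. Math. Bull.}, 55:319--328, 2012.

\bibitem{Lee}
B.~Lee.
\newblock Local acyclic fibrations and the de Rham complex.
\newblock {\em Homology Homotopy Appl.}, 11:115--140, 2009. arXiv:0710.3147.

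\bibitem{OPO}
N.~Opdan, D.~Park, and P.~A. {\O}stv{\ae}r.
\newblock The logarithmic $h$- and $v$-topologies.
\newblock arXiv:2608.06882, 2026.

\bibitem{Par}
A.~Parusi\'nski.
\newblock Subanalytic functions.
\newblock {\em Trans. Amer. Math. Soc.}, 344:583--595, 1994.

\bibitem{SV}
A.~Suslin and V.~Voevodsky.
\newblock Bloch--Kato conjecture and motivic cohomology with finite
  coefficients.
\newblock In {\em The arithmetic and geometry of algebraic cycles}, pages
  117--189. Kluwer, 2000.

\bibitem{Voe}
V.~Voevodsky.
\newblock Homology of schemes.
\newblock {\em Selecta Math. (N.S.)}, 2:111--153, 1996.

\bibitem{Wlo}
J.~W{\l}odarczyk.
\newblock Simple Hironaka resolution in characteristic zero.
\newblock {\em J. Amer. Math. Soc.}, 18:779--822, 2005. arXiv:math/0401401.

\end{thebibliography}

\end{document}
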